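\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Sharp asymptotics for Neumann $p$-Laplacian Lane--Emden equations\\ and the selection of Neumann--Cheeger sets by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As $(p,q)\to(1,1)$, the least eigenvalue of the pure Neumann $p$-Laplacian Lane--Emden problem is known to converge to the Neumann--Cheeger constant $h$, and minimizers accumulate at minimizers of a very degenerate limit problem. We show that, in every bounded Lipschitz domain and along every path of exponents, only the Neumann--Cheeger sets of largest mean curvature $\kappa h$ are selected. If $\kappa<1$, which is the case in all convex domains, the limit takes exactly two values, in the ratio $-(1+\kappa)/(1-\kappa)$, and we expand the eigenvalue with explicit constants up to an error $o(p+q-2)$. If $\kappa=1$, the limit vanishes on a set of positive measure and the coefficient of $(p-1)\log\frac1{p-1}$ drops from $1$ to the range $[0,\frac12]$. Both ends of this range occur, and the limit need not be a step function.

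\medskip
\noindent\textbf{Mathematics Subject Classification:} (primary) 35P30, 35B40, 49Q10, (secondary) 35J92, 49Q20.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded, connected, open set with Lipschitz boundary. We study the least-energy solutions of
\begin{equation}\label{pde}
-\Delta_pu=\lambda_{p,q}|u|^{q-2}u\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
when the exponents $p,q\ge1$ are close to $1$. The nonlinear eigenvalue is
\[
\lambda_{p,q}:=\min_{v\text{ nonconstant}}R_{p,q}(v),\qquad R_{p,q}(v):=\frac{\norm{Dv}_p^p}{[v]_q^p},\qquad [v]_q:=\min_{c\in\R}\norm{v-c}_q .
\]
Here $v\in W^{1,p}(\Omega)$ if $p>1$, while for $p=1$ we take $v\in BV(\Omega)$ and $\norm{Dv}_1:=|Dv|(\Omega)$. A \emph{minimizer} of $\lambda_{p,q}$ is always normalized by $\norm u_q=[u]_q=1$. The first equality means that $\int_\Omega|u|^{q-2}u=0$ if $q>1$, and that $0$ is a median of $u$ if $q=1$.

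Write $V:=|\Omega|$, $m:=V/2$, $E^c:=\Omega\setminus E$, and let $P(E)$ be the perimeter of $E$ relative to $\Omega$. The \emph{Neumann--Cheeger constant} is
\[
h:=\min\Big\{\frac{P(E)}{|E|}:\ E\subset\Omega,\ 0<|E|\le m\Big\},
\]
and we denote by $\C$ the family of sets attaining it, the \emph{Neumann--Cheeger sets}.

McCurdy, Salda\~na, and Schiera \cite[Theorems 1.1--1.4]{MSS} proved that minimizers exist and solve \eqref{pde} in a suitable sense, that $\lambda_{1,1}=h$, and that $\lambda_{p,q}\to h$ as $(p,q)\to(1,1)$. They also showed that minimizers converge along subsequences, in $L^r(\Omega)$ for $r<\frac N{N-1}$, to \emph{some} minimizer of $\lambda_{1,1}$. Their result gives no rate and does not say which minimizer is reached. There are usually many candidates: if $E\in\C$ and $|E|=m$, then $\alpha\chi_E-\beta\chi_{E^c}$ is a minimizer of $\lambda_{1,1}$ for all $\alpha,\beta\ge0$ with $\alpha+\beta=1/m$, and $E$ itself need not be unique.

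Both the rate and the limit turn out to depend on one further geometric quantity. The relative boundary of a set $E\in\C$ has constant mean curvature $H_E$ (the sum of the principal curvatures, positive for a ball). One has $|H_E|\le h$, with $H_E=h$ if $|E|<m$ and $H_{E^c}=-H_E$ if $|E|=m$; see Lemma~\ref{lem:C}. We set
\[
\kappa:=\frac1h\max_{E\in\C}H_E\in[0,1],\qquad m_*:=\min_{E\in\C}|E|\in(0,m].
\]
Throughout the paper,
\[
\eps:=p-1,\qquad \eta:=q-1,\qquad \ell:=\eps\log\frac1\eps,\qquad S(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha),
\]
and terms carrying a factor $\eps$ (or $\eta$) are zero when this factor vanishes. Our main result is the following.

\begin{theo}\label{thm:main}
Let $(p_n,q_n)\to(1,1)$ with $(p_n,q_n)\ne(1,1)$, and let $u_n$ be a minimizer of $\lambda_{p_n,q_n}$. A subsequence converges to a minimizer $u$ of $\lambda_{1,1}$ in $L^r(\Omega)$ for every $r<\infty$, with $\sup u_n\to\sup u$ and $\inf u_n\to\inf u$. For every such limit $u$ the following holds.
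\begin{itemize}
\item[$(i)$] If $\kappa<1$, then there is $E\in\C$ with $|E|=m$ and $H_E=\kappa h$ such that
\begin{equation}\label{limit}
u=\pm\frac1V\big((1+\kappa)\chi_E-(1-\kappa)\chi_{E^c}\big).
\end{equation}
Moreover, as $(p,q)\to(1,1)$,
\begin{equation}\label{exp1}
\log\frac{\lambda_{p,q}}h=\ell+\eps\log\frac{h(1-\kappa^2)}{V}+\eta\Big(\log m+S\Big(\frac{1+\kappa}2\Big)\Big)+o(\eps+\eta).
\end{equation}
\item[$(ii)$] If $\kappa=1$, then, for every $t\ge0$, each of the sets $\{u>t\}$ and $\{u<-t\}$ is either null or a Neumann--Cheeger set with mean curvature $h$, and $|\{u=0\}|>0$. If $m_*=m$ or if $\ell_n=o(\eta_n)$, then $u=\pm\chi_E/m_*$ for some $E\in\C$ with $|E|=m_*$. Moreover, as $(p,q)\to(1,1)$,
\begin{equation}\label{exp2}
o(\ell+\eta)\le\log\frac{\lambda_{p,q}}h-\eta\log m_*\le\frac\ell2+o(\ell+\eta).
\end{equation}
\end{itemize}
\end{theo}

In both cases only the sets of largest mean curvature appear in the limit. No assumption is made on the dimension, on the regularity of $\partial\Omega$ beyond Lipschitz, or on the uniqueness or nondegeneracy of Neumann--Cheeger sets. In $(i)$ there is no condition on the relative size of $p-1$ and $q-1$. For the homogeneous problem there is a gap: the quotient $(\lambda_{p,p}-h)/(h\ell)$ tends to $1$ if $\kappa<1$, and all its limit points lie in $[0,\frac12]$ if $\kappa=1$.

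The convergence of the first eigenvalue to the Cheeger constant goes back, in the Dirichlet case, to Kawohl and Fridman \cite{KF}; for Neumann conditions see \cite{G,SS2,MSS}. Finer information was available, to our knowledge, only in one-dimensional or radial situations. For the unit interval one has the classical formula $\lambda_{p,p}=(p-1)\big(\frac{2\pi}{p\sin(\pi/p)}\big)^p$, which agrees with \eqref{exp1} for $h=2$, $V=1$, $\kappa=0$. Estimates for the Dirichlet eigenvalue of a ball are given in \cite{BD}, and the limit profiles of radial eigenfunctions are computed by ODE methods in \cite{SS1,SS2}.

The closest analogue of Theorem~\ref{thm:main} concerns a different functional. In their second-order expansion of the Cahn--Hilliard energy, Leoni and Murray \cite{LM1,LM2} also find a selection by mean curvature. From them we take the idea of bounding the energy from below through a local isoperimetric function, which in turn rests on methods of Maz'ya \cite{Maz}. The ratio of the two values in \eqref{limit} is found by inner variations. These were used for the Dirichlet $1$-Laplacian by Milbers and Schuricht \cite{MS}, and we pass to the limit in them as Luckhaus and Modica \cite{LuM} did for phase transitions.

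Our second result shows that convex domains always fall under case $(i)$.

\begin{theo}\label{thm:convex}
If $\Omega$ is bounded and convex, then $\kappa\le1-\frac1N$. Hence \eqref{limit} and \eqref{exp1} hold, and
\[
\frac{\max\{\sup u_n,-\inf u_n\}}{\min\{\sup u_n,-\inf u_n\}}\to\frac{1+\kappa}{1-\kappa}\le2N-1 .
\]
In balls and cubes, $\kappa=0$. In a triangle with smallest angle $\vartheta$ one has $h=2\sqrt{\vartheta/V}$, $\kappa=\frac12$, and
\[
u=\pm\frac1{2V}(3\chi_E-\chi_{E^c}),
\]
where $E$ is the circular sector of area $V/2$ centered at a vertex with angle $\vartheta$.
\end{theo}

Thus, in a triangle with a single smallest angle, the whole family of minimizers converges up to sign, and in every triangle the ratio of their extreme values tends to $3$.

Case $(ii)$ contains every domain with $m_*<m$, such as the one in \cite[Theorem 1.6]{MSS}. In this case we do not determine the exact coefficient of $\ell$. The last theorem shows that neither bound in \eqref{exp2} can be improved in general, and that \eqref{limit} has no counterpart.

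\begin{theo}\label{thm:ex}
There are bounded Lipschitz domains $\Omega_1,\Omega_2\subset\R^2$ with $h=\kappa=1$ such that, as $p\to1^+$:
\begin{itemize}
\item[$(i)$] in $\Omega_1$, $\lambda_{p,p}=1+O(\eps)$ and every limit of minimizers of $\lambda_{p,p}$ belongs to $W^{1,1}(\Omega_1)$; in particular, no such limit is a step function;
\item[$(ii)$] in $\Omega_2$, $\lambda_{p,p}=1+\frac12\ell+o(\ell)$.
\end{itemize}
\end{theo}

On finite graphs, limits of first Dirichlet eigenfunctions that are not characteristic functions were found in \cite{GHJ}.

Section~\ref{sec:frame} collects the tools that we need. Section~\ref{sec:bounds} contains the upper and lower energy bounds, which are combined in Section~\ref{sec:asym} to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:convex} and~\ref{thm:ex} are proved in Section~\ref{sec:explicit}.

\subsection{Notation}

We write $p',q'$ for the conjugate exponents and $\lambda$ for $\lambda_{p,q}$. Suprema and infima of functions are essential ones. The isoperimetric profile is $I(s):=\min\{P(F):|F|=s\}$. For $|k|<1$ we let
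\[
\E_k:=\ell+\eps\log\frac{h(1-k^2)}{V}+\eta\Big(\log m+S\Big(\frac{1+k}2\Big)\Big).
\]
Asymptotic statements are proved along sequences $(p_n,q_n)\to(1,1)$, and the index is often dropped from $p,q,\eps,\eta,\ell,\lambda$. Passing to subsequences, we may assume that each of $\eps$ and $\eta$ is either always zero or always positive. The constants $c,C>0$ depend only on $\Omega$, whereas the terms $O(\cdot)$ and $o(\cdot)$ may depend on any data that are kept fixed along the sequence.

\section{Variational framework}\label{sec:frame}

\subsection{Preliminaries}

The relative isoperimetric inequality states that $I(s)\ge cs^{1-1/N}$ for $s\le m$. If $F_t:=\{v>t\}$, then $[v]_1=\int_\R\min\{|F_t|,|F_t^c|\}\,dt$, and the coarea formula \cite[Theorem 3.40]{AFP} gives
\begin{equation}\label{cheeger}
h[v]_1\le\int_\R P(F_t)\,dt=|Dv|(\Omega)\le V^{1/p'}\norm{Dv}_p .
\end{equation}
Let $\psi_1(s):=\min\{s,V-s\}$ and $\psi_q(s):=(s^{-1/\eta}+(V-s)^{-1/\eta})^{-\eta/q}$ for $q>1$. If $0<|F|<V$, the function $\chi_F/|F|-\chi_{F^c}/|F^c|$ has zero mean and $L^{q'}$-norm $1/\psi_q(|F|)$. By H\"older's inequality,
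\begin{equation}\label{dual}
[v]_q\ge\psi_q(|F|)\Big(\frac1{|F|}\int_Fv-\frac1{|F^c|}\int_{F^c}v\Big).
\end{equation}
We also use the elementary inequalities
\begin{equation}\label{elem}
r+\eps r\log r\le r^p\qquad\text{and}\qquad r\le r^p+\eps\qquad\text{for }r\ge0 .
\end{equation}

The first lemma says that truncations of minimizers are almost minimizers.

\begin{lemma}\label{lem:trunc}
Let $u$ be a minimizer of $\lambda_{p,q}$, let $-\infty<t_1<t_2\le\infty$, $v:=\min\{\max\{u,t_1\},t_2\}$, and $\zeta:=[v]_q$. Then $\zeta\le1$ and $\norm{Dv}_p^p\le p\lambda\zeta$. If $\zeta>0$, then
\[
\log\frac{R_{p,q}(v)}\lambda\le\eps\,\frac{S(\zeta)}\zeta .
\]
\end{lemma}
\begin{proof}
Since $v$ is a $1$-Lipschitz function of $u$, we have $\zeta\le\norm u_q=1$. Also $[u-v]_q\ge1-\zeta$, and therefore
\[
\lambda=\norm{Dv}_p^p+\norm{D(u-v)}_p^p\ge\norm{Dv}_p^p+\lambda(1-\zeta)^p ,
\]
where for $p=1$ the equality follows from the coarea formula. Now use $1-(1-\zeta)^p\le p\zeta$ for the first claim. For the second, use $1-(1-\zeta)^p\le\zeta-\eps(1-\zeta)\log(1-\zeta)$, which follows from \eqref{elem}, and $\log(1+x)\le x$.
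\end{proof}

The next lemma is an estimate of Maz'ya type \cite{Maz} which keeps track of the masses of $v^+$ and $v^-$.

\begin{lemma}\label{lem:holder}
Let $\norm v_q=[v]_q=1$ and $\norm{Dv}_p<\infty$. Put $F_t:=\{v>t\}$, $a:=\int_\Omega(v^+)^q$, $b:=\int_\Omega(v^-)^q$, and
\[
\Gamma(s):=\min\{a^{1/q'}s^{1/q},\ b^{1/q'}(V-s)^{1/q}\}\quad\text{if }q>1,\qquad \Gamma:=\psi_1\quad\text{if }q=1 .
\]
Let $W:(0,V)\to[0,\infty)$ be a Borel function, continuous if $p=1$, such that $\Gamma(|F_t|)\le W(|F_t|)P(F_t)$ for a.e.\ $t$ with $0<|F_t|<V$. Then $\norm W_{L^{p'}(0,V)}\norm{Dv}_p\ge1$.
\end{lemma}
\begin{proof}
Let $g:=|v|^{q-2}v$ if $q>1$. If $q=1$, let $g:=\operatorname{sign}v$ on $\{v\neq0\}$, extended by a constant in $[-1,1]$ so that $\int_\Omega g=0$; this is possible because $0$ is a median. In both cases $\int_\Omega g=0$ and $\int_\Omega gv=1$. Since $\int_{F_t}g=-\int_{F_t^c}g$, H\"older's inequality gives $\int_{F_t}g\le\Gamma(|F_t|)$. With $d(t):=|F_t|$ and $W(0)=W(V):=0$, we obtain
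\[
1=\int_\R\int_{F_t}g\,dx\,dt\le\int_\R W(d(t))P(F_t)\,dt .
\]
For $p=1$ the claim follows from the coarea formula.

For $p>1$ the last integral equals $\int_{\Omega\setminus Z}W(d(v))|\nabla v|$. Here $Z$ is the union of the countably many sets $\{v=t\}$ of positive measure, on which $\nabla v=0$ a.e. The decreasing rearrangement $v^*$ satisfies $d(v^*(s))=s$ whenever $|\{v=v^*(s)\}|=0$. By equimeasurability, $\int_{\Omega\setminus Z}W(d(v))^{p'}\le\int_0^VW^{p'}$, and we conclude by H\"older's inequality.
\end{proof}

\subsection{Neumann--Cheeger sets and their mean curvature}

For $X\in C_c^\infty(\Omega;\R^N)$ let $\Phi_t(x):=x+tX(x)$. For a set $F$ of finite perimeter, with outer normal $\nu_F$, let
\[
P_X'(F):=\int_{\partial^*F}(\dv X-\nu_F\cdot DX\,\nu_F)\,d\Hm^{N-1},\qquad V_X'(F):=\int_F\dv X .
\]
Uniformly among sets of bounded perimeter \cite[Chapter 17]{Maggi},
\begin{equation}\label{taylor}
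P(\Phi_t(F))=P(F)+tP'_X(F)+O(t^2),\qquad|\Phi_t(F)|=|F|+tV'_X(F)+O(t^2).
\end{equation}

We use two standard facts. The first is Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. If $v_n\to v$ in $L^1(\Omega)$ and $|Dv_n|(\Omega)\to|Dv|(\Omega)$, then $\int_\Omega\Xi(x,\frac{Dv_n}{|Dv_n|})\,d|Dv_n|\to\int_\Omega\Xi(x,\frac{Dv}{|Dv|})\,d|Dv|$ for every bounded continuous $\Xi$. In particular, $P_X'(F_n)\to P_X'(F)$ if $F_n\to F$ in $L^1$ and $P(F_n)\to P(F)$.

The second is the interior regularity of a set $E$ that minimizes $P$ among sets of the same volume \cite[Theorems 17.20, 21.8, 27.4, 28.1]{Maggi}. Up to a null modification of $E$, the set $\Sigma:=\partial^*E\cap\Omega$ is a smooth hypersurface, $E$ lies locally on one side of it, and $\Sigma=\partial E\cap\Omega$ if $N\le7$. Moreover, $\Sigma$ has constant mean curvature $H_E$, and
\begin{equation}\label{cmc}
P'_X(E)=H_EV'_X(E)\qquad\text{for all }X\in C_c^\infty(\Omega;\R^N).
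\end{equation}
This applies to every $E\in\C$. Since $\Omega$ is connected, there is always some $X$ with $V_X'(E)\ne0$.

Item $(i)$ and the first part of $(iii)$ below are essentially in \cite[Theorems 1.4 and 4.3]{MSS}.

\begin{lemma}\label{lem:C}
\begin{itemize}
\item[$(i)$] Let $E\in\C$. If $|E|<m$, then $H_E=h$. If $|E|=m$, then $E^c\in\C$, $H_{E^c}=-H_E$, and $|H_E|\le h$.
\item[$(ii)$] $\C$ is compact in $L^1$ and $E\mapsto H_E$ is continuous on $\C$. In particular, $\kappa$ and $m_*>0$ are attained.
\item[$(iii)$] If $u$ is a minimizer of $\lambda_{1,1}$ and $t\ge0$, then each of the sets $\{u>t\}$ and $\{u<-t\}$ is null or belongs to $\C$. Moreover, $\norm u_\infty\le1/m_*$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ We have $P(\Phi_t(E))\ge h\psi_1(|\Phi_t(E)|)$, with equality at $t=0$. Insert \eqref{taylor} and \eqref{cmc}, and let $t\to0^\pm$.

$(ii)$ Sets in $\C$ have perimeter at most $hm$ and, by the relative isoperimetric inequality, volume at least $c$. Hence any sequence in $\C$ has a subsequence $E_n\to E$ with $P(E)\le\lim P(E_n)=h|E|$. It follows that $E\in\C$ and $P(E_n)\to P(E)$. Then $H_{E_n}\to H_E$ by \eqref{cmc} and Reshetnyak's theorem.

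$(iii)$ The first inequality in \eqref{cheeger} is an equality for $u$. This gives the claim for a.e.\ $t>0$, and then for all $t\ge0$ by $(ii)$, approximating $t$ from above. Finally, $1=\int_0^\infty|\{|u|>t\}|\,dt\ge m_*\norm u_\infty$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $E\in\C$ with $|E|=m$, let $k:=H_E/h$ and $\sigma>0$. If $|F\triangle E|$ is small enough and $|F|=m(1+y)$, then
\[
P(F)\ge hm\,e^{ky-\sigma|y|}.
\]
\end{lemma}
\begin{proof}
Otherwise the inequality fails along a sequence $F_n\to E$. Then $y_n\ne0$, because $I(m)=hm$, and $P(F_n)\to P(E)$ by lower semicontinuity. Choose $X$ with $V'_X(E)=m$, so that $V_X'(F_n)\to m$ and $P'_X(F_n)\to khm$. By \eqref{taylor} there is $t_n=-y_n(1+o(1))$ with $|\Phi_{t_n}(F_n)|=m$. Hence
\[
hm\le P(\Phi_{t_n}(F_n))=P(F_n)-khm\,y_n+o(|y_n|)\le hm(1-\sigma|y_n|)+o(|y_n|),
\]
a contradiction.
\end{proof}

\section{Energy bounds}\label{sec:bounds}

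\subsection{Upper bounds}

Our test functions have an explicit transition layer over a large compact part of $\Sigma$. The rest of the interface, near $\partial\Omega$ and near the singular set, is smoothed at a smaller scale with the mollifier of Ern and Guermond \cite{EG}.

\begin{lemma}\label{lem:smooth}
Let $1<p\le2$, and let $\rho>0$ be small, depending only on $\Omega$. Let $v\in BV(\Omega)$ satisfy $0\le v\le1$ and $|Dv|\le f\,dx+\omega$, where $0\le f\in L^p(\Omega)$ and $\omega$ is a nonnegative measure. Then there is $w\in W^{1,\infty}(\Omega)$ such that $\norm{w-v}_1\le C\rho|Dv|(\Omega)$ and
\[
\norm{Dw}_p^p\le(1+C\rho)\Big(\norm{Dw}_p^\eps\norm f_p+(C/\rho)^\eps\,\omega(\Omega)\Big).
\]
\end{lemma}
\begin{proof}
By \cite[Lemma 2.1]{EG}, there is $Y\in C_c^\infty(\R^N;\R^N)$ such that $B_\rho(x+\rho Y(x))\subset\Omega$ for all $x\in\Omega$ and all small $\rho>0$. Let $\Theta(x):=x+\rho Y(x)$, a diffeomorphism with $|D\Theta-\mathrm{Id}|\le C\rho$. Let $\phi_\rho$ be a standard mollifier supported in $B_\rho(0)$, and put $w:=(v*\phi_\rho)\circ\Theta$.

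Thus $w(x)$ is an average of $v(x+\rho(Y(x)+\xi))$ over $|\xi|<1$. For $0\le r\le\rho$, the maps $x\mapsto x+r(Y(x)+\xi)$ send $\Omega$ injectively into itself and have Jacobian at least $\frac12$. Integrating in $r$ gives the $L^1$ estimate for smooth $v$, and the general case follows by strict approximation.

Next, extending $f$ and $\omega$ by zero,
\[
|\nabla w|\le\frac C\rho\qquad\text{and}\qquad|\nabla w|\le(1+C\rho)\,(f*\phi_\rho+\omega*\phi_\rho)\circ\Theta .
\]
Multiply the second inequality by $|\nabla w|^\eps$ and integrate. For the term with $f$ use H\"older's inequality, and for the term with $\omega$ use the first inequality.
\end{proof}

Fix $E\in\C$ and put $P_0:=P(E)$. Fix a compact set $K\subset\Sigma$ of positive area, and $\varphi\in C_c^\infty(\Sigma;[0,1])$ with $\varphi=1$ near $K$. Let
\[
A:=\Hm^{N-1}(K)\le B:=\int_\Sigma\varphi\,d\Hm^{N-1}\le P_0 .
\]
In a thin tube around a neighborhood of $\operatorname{supp}\varphi$ we use normal coordinates $x=y+r\nu_E(y)$, in which $E=\{r<0\}$. For small $|s|$, let $E_s$ be the set that equals $\{r<s\varphi(y)\}$ in the tube and $E$ outside. These sets increase with $s$, their volume is a smooth function of $s$, and
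\begin{equation}\label{Es}
|E_s|=|E|+Bs+O(s^2),\qquad P(E_s)=P_0+H_EBs+O(s^2).
\end{equation}
Fix also a bounded probability density $\mu$ on $\R$ with compact support. For small $s_0$ and $\delta$, define
\[
v:=\int_\R\chi_{E_{s_0+\delta s}}\,\mu(s)\,ds,\qquad T:=\int_\R P(E_{s_0+\delta s})\,\mu(s)\,ds .
\]

\begin{lemma}\label{lem:layer}
Let $\eps,s_0,\delta,\rho\to0$ with $\eps>0$ and $\delta,\rho\ge\eps^2$. Then there are $\theta\to A/P_0$ and $w\in W^{1,\infty}(\Omega)$ such that $\norm{w-v}_1\le C\rho$ and
\begin{equation}\label{layer}
\log\norm{Dw}_p\le\log T+C\rho+\eps\Big[\theta\Big(\log\frac1{\delta A}+\int_\R\mu\log\mu\Big)+(1-\theta)\log\frac C\rho\Big]+o(\eps).
\end{equation}
\end{lemma}
\begin{proof}
Let $K_r:=\{y+r\nu_E(y):y\in K\}\subset\partial E_r$, so that $\Hm^{N-1}(K_r)=A+O(r)$. As measures, $|Dv|\le\int_\R|D\chi_{E_{s_0+\delta s}}|\,\mu(s)\,ds$, and the right-hand side has mass $T$. Since $|\nabla r|=1$, the coarea formula shows that the surfaces $K_{s_0+\delta s}$ contribute $f\,dx$ to it, where $f:=\delta^{-1}\mu((r-s_0)/\delta)$ in the tube over $K$ and $f:=0$ elsewhere. Let $\omega$ be the remaining part, $M:=\int_\Omega f$, and $\theta:=M/T$. Then $M\to A$, $T\to P_0$, and $\omega(\Omega)=(1-\theta)T$.

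As $\mu^p=\mu+\eps\mu\log\mu+O(\eps^2)$ uniformly,
\[
\int_\Omega f^p=\delta^{-\eps}\int_\R\mu(s)^p\,\Hm^{N-1}(K_{s_0+\delta s})\,ds=\delta^{-\eps}M\Big(1+\eps\int_\R\mu\log\mu+o(\eps)\Big).
\]
Hence $\norm f_p=\theta Te^{x_1}$ with $x_1=\eps\big(\log\frac1{\delta A}+\int\mu\log\mu\big)+o(\eps)$.

Let $w$ be given by Lemma~\ref{lem:smooth}. Since $|Dv|(\Omega)\le T\le2hm$, we have $\norm{w-v}_1\le C\rho$. In particular $w\to\chi_E$ in $L^1$, and \eqref{cheeger} yields $\norm{Dw}_p\ge c$. Dividing the estimate of Lemma~\ref{lem:smooth} by $\norm{Dw}_p^\eps$, we get
\[
\norm{Dw}_p\le(1+C\rho)\,T\big(\theta e^{x_1}+(1-\theta)e^{x_2}\big),\qquad x_2:=\eps\log\frac C\rho .
\]
Finally, $x_1,x_2=O(\ell)$ and $\ell^2=o(\eps)$, so the logarithm of the last factor is $\theta x_1+(1-\theta)x_2+o(\eps)$.
\end{proof}

If $\eps=0$, we take $\delta=\rho=0$ and $w:=v=\chi_{E_{s_0}}$. Then $\norm{Dw}_1=T$, and \eqref{layer} still holds.

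\begin{prop}\label{prop:upper}
As $(p,q)\to(1,1)$, the following estimates hold.
\begin{itemize}
\item[$(i)$] If $\kappa<1$, then $\log(\lambda/h)\le\E_\kappa+o(\eps+\eta)$.
\item[$(ii)$] If $\kappa=1$, then $\log(\lambda/h)\le\frac12\ell+\eta\log m_*+o(\ell+\eta)$.
\end{itemize}
\end{prop}
\begin{proof}
$(i)$ Take $E\in\C$ with $H_E=\kappa h$. Then $|E|=m$ and $P_0=hm$. Put $\alpha:=\frac{1+\kappa}2$, $\beta:=1-\alpha$, $y_0:=\frac\eta2\log\frac\beta\alpha$, and fix $\tau\in(0,1)$. We apply Lemma~\ref{lem:layer} with $\delta=\eps$, $\rho=\tau\eps$, and with $s_0=O(\eta)$ chosen so that $F:=E_{s_0}$ has volume $m(1+y_0)$. By \eqref{Es},
\begin{align*}
\log T&=\log(hm)+\kappa y_0+\eps\frac B{P_0}\,H_E\int_\R s\mu+o(\eps+\eta),\\
\frac1m\norm{v-\chi_F}_1&\le\eps\frac B{P_0}\,h\int_\R|s|\mu+o(\eps+\eta).
\end{align*}
For $\eta>0$ we have $(1+y_0)^{-1/\eta}+(1-y_0)^{-1/\eta}\to(\alpha\beta)^{-1/2}$. Therefore, also for $\eta=0$,
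\[
\log\psi_q(|F|)=(1-\eta)\log m+\frac\eta2\log(\alpha\beta)+o(\eta).
\]
By \eqref{dual}, $[w]_q\ge\psi_q(|F|)\big(1-\norm{w-\chi_F}_1/\psi_1(|F|)\big)$. Note also that $\kappa y_0-\frac\eta2\log(\alpha\beta)=\eta S(\alpha)$. Inserting all this and \eqref{layer} into $\log\lambda\le p(\log\norm{Dw}_p-\log[w]_q)$, we find
\[
\log\frac\lambda h\le\ell+\eps(\log h+J)+\eta(\log m+S(\alpha))+o(\eps+\eta),
\]
where
\[
J:=\frac B{P_0}\int_\R(h|s|+H_Es)\mu+\frac A{P_0}\Big(\int_\R\mu\log\mu-\log A\Big)+\Big(1-\frac A{P_0}\Big)\log\frac C\tau+C\tau .
\]
The constant $C$ does not depend on $K$, $\varphi$, $\tau$, or $\mu$. Choose $\mu:=Z_R^{-1}e^{-h|s|-H_Es}\chi_{(-R,R)}$, where $Z_R$ is the normalizing constant. Letting $A\to P_0$ and then $\tau\to0$, we see that $J\to-\log Z_R-\log(hm)$. Since $Z_R\to\frac2{h(1-\kappa^2)}$ as $R\to\infty$, the number $J$ can be made arbitrarily close to $\log\frac{1-\kappa^2}V$. This proves $(i)$.

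\medskip
$(ii)$ There is $E\in\C$ with $|E|=m_*$ and $H_E=h$: if $m_*<m$, any set of minimal volume will do, and if $m_*=m$, any set of maximal curvature. We apply Lemma~\ref{lem:layer} with
\[
\mu=\chi_{(-1,0)},\qquad s_0=-\eta^{3/4},\qquad\delta=\sqrt\eps,\qquad\rho=\eps .
\]
By \eqref{Es}, $P(E_s)=h|E_s|+O(s^2)$, so that $T=h\int_\Omega v+O(\eps+\eta^{3/2})$. Hence
\[
\log\norm{Dw}_p\le\log\Big(h\int_\Omega v\Big)+\Big(1-\frac A{2P_0}\Big)\ell+o(\ell+\eta).
\]
The function $v$ vanishes outside $F:=E_{s_0}$, and \eqref{dual} gives
\[
[w]_q\ge\frac{\psi_q(|F|)}{|F|}\Big(\int_\Omega v-C\eps\Big).
\]
If $\eta=0$, the first factor is $1$. If $\eta>0$, then $|F|\le m-\frac B2\eta^{3/4}$, so $(|F|/|F^c|)^{1/\eta}\to0$ and
\[
\log\frac{\psi_q(|F|)}{|F|}=-\frac\eta q\log|F|-\frac\eta q\log\Big(1+\Big(\frac{|F|}{|F^c|}\Big)^{1/\eta}\Big)=-\eta\log m_*+o(\eta).
\]
Thus $\log(\lambda/h)\le(1-\frac A{2P_0})\ell+\eta\log m_*+o(\ell+\eta)$, and we let $A\to P_0$.
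\end{proof}

\subsection{A lower bound near a set of half volume}

\begin{prop}\label{prop:lower}
Let $E\in\C$ with $|E|=m$ and $k:=H_E/h\in(-1,1)$. Let $(p_n,q_n)\to(1,1)$, and let $v_n$ be nonconstant functions with $\norm{Dv_n}_{p_n}<\infty$ and
\[
\sup\big\{|\{v_n>t\}\triangle E|:\ 0<|\{v_n>t\}|<V\big\}\to0 .
\]
Then $\log(R_{p_n,q_n}(v_n)/h)\ge\E_k+o(\eps+\eta)$.
\end{prop}
\begin{proof}
After adding a constant and rescaling, we may assume that $\norm{v_n}_q=[v_n]_q=1$. We use the notation of Lemma~\ref{lem:holder} for $v_n$; note that $a+b=1$, and that $a,b>0$ if $q>1$. Fix $0<\sigma<1-|k|$ and put $\gamma:=\frac1q-\sigma$, so that $\gamma>|k|$ for large $n$. Let $y_0:=\frac\eta2\log\frac ba$. Since $1\pm y\le e^{\pm y}$,
\[
q\log\Gamma(m(1+y))\le\log m+\min\{\eta\log a+y,\ \eta\log b-y\}=\log m+\frac\eta2\log(ab)-|y-y_0| .
\]
For large $n$, Lemma~\ref{lem:local} applies to all the sets $F_t$ with $0<|F_t|<V$. Write $|F_t|=m(1+y)$ and use $|y|\le|y-y_0|-\frac\eta2\log(ab)$. We obtain
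\[
\log\frac{\Gamma(|F_t|)}{P(F_t)}\le-\log h-\frac{\log m}{q'}+\frac\eta2\big[(\gamma+k)\log a+(\gamma-k)\log b\big]-\gamma|y-y_0|-k(y-y_0).
\]
Maximizing over $a+b=1$, we see that the third term is at most $-\eta\gamma S(\frac{\gamma+k}{2\gamma})$. So Lemma~\ref{lem:holder} applies with
\[
W(m(1+y)):=W_0\,e^{-\gamma|y-y_0|-k(y-y_0)},\qquad\log W_0:=-\log h-\frac{\log m}{q'}-\eta\gamma S\Big(\frac{\gamma+k}{2\gamma}\Big).
\]
We have $W\le W_0$ and, for $p>1$,
\[
\int_0^VW^{p'}\le mW_0^{p'}\int_\R e^{-p'(\gamma|z|+kz)}\,dz=W_0^{p'}\frac{V\gamma}{p'(\gamma^2-k^2)} .
\]
Since $p'=p/\eps$, it follows that
\[
\log\frac{R_{p,q}(v_n)}h\ge\ell+\eps\log\frac{hp(\gamma^2-k^2)}{V\gamma}+p\eta\Big(\frac{\log m}q+\gamma S\Big(\frac{\gamma+k}{2\gamma}\Big)\Big).
\]
Let $n\to\infty$ and then $\sigma\to0$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

In this section $u_n$ is as in Theorem~\ref{thm:main}. The convergence in $L^r$ for $r<\frac N{N-1}$ in the next lemma is due to \cite[Theorem 1.3]{MSS}; we include the short argument.

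\begin{lemma}\label{lem:comp}
We have $\lambda\to h$. Along a subsequence, $u_n$ converges in $L^r(\Omega)$ for all $r<\infty$ to a minimizer $u$ of $\lambda_{1,1}$, and $|Du_n|(\Omega)\to|Du|(\Omega)=h$, $\sup u_n\to\sup u$, $\inf u_n\to\inf u$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:upper} and \eqref{cheeger}, $|Du_n|(\Omega)\le V^{1/p'}\lambda^{1/p}\le h+o(1)$. Hence a subsequence converges in $L^r(\Omega)$, $r<\frac N{N-1}$, to some $u\in BV(\Omega)$. Passing to the limit in $\norm{u_n-c}_q\ge\norm{u_n}_q=1$, we get $\norm u_1=[u]_1=1$. Then $h\le|Du|(\Omega)\le\liminf|Du_n|(\Omega)\le h$. So $u$ is a minimizer of $\lambda_{1,1}$, $|Du_n|(\Omega)\to h$, and $\lambda\to h$.

For the extreme values we use the classical truncation method. By Lemma~\ref{lem:C}, $u$ is bounded. Let $t_0>\sup u\ge0$. For $t\ge t_0$ put $w:=(u_n-t)^+$ and $d(t):=|\{u_n>t\}|$, so that $d(t)\le d(t_0)\to0$. The Sobolev--Poincar\'e inequality, \eqref{elem}, and Lemma~\ref{lem:trunc} give, for large $n$,
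\[
c\norm w_{\frac N{N-1}}\le|Dw|(\Omega)\le p\lambda\norm w_q+\eps d(t)\le C\,d(t_0)^{\frac1{2N}}\norm w_{\frac N{N-1}}+\eps d(t).
\]
The first term on the right can be absorbed. Therefore $y(t):=\int_\Omega(u_n-t)^+$ satisfies
\[
y(t)\le C\eps\,d(t)^{1+\frac1N}=C\eps\,(-y'(t))^{1+\frac1N}\qquad\text{for a.e. }t\ge t_0 .
\]
As $y(t_0)\le C$, this forces $y(t)=0$ for $t\ge t_0+C\eps^{\frac N{N+1}}$. Hence $\limsup_n\sup u_n\le\sup u$, and the opposite inequality for the $\liminf$ follows from $L^1$ convergence. The same argument applies to $-u_n$. In particular, $u_n$ is uniformly bounded and converges in every $L^r$ with $r<\infty$.
\end{proof}

We now fix such a subsequence and its limit $u$. Let
\[
t_\pm:=\sup\big(\{0\}\cup\{t>0:\ |\{\pm u>t\}|=m\}\big).
\]
Suppose that $t_++t_->0$. Since $0$ is a median of $u$ and the level sets are nested, there is one set $E\in\C$ with $|E|=m$ such that
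\begin{equation}\label{Edef}
\{u>t\}=E\quad\text{and}\quad\{u<t\}=E^c\qquad\text{for all }t\in(-t_-,t_+),
\end{equation}
up to null sets. In this case we write $k:=H_E/h$. The following relation is a nonradial version of the one between consecutive steps of the radial profiles in \cite{SS1}.

\begin{prop}\label{prop:balance}
If $t_++t_->0$, then $(1-k)t_+=(1+k)t_-$.
\end{prop}
\begin{proof}
\step{Step 1. Inner variations.} Fix $n$ and $X\in C_c^\infty(\Omega;\R^N)$, and let $w_t:=u_n\circ\Phi_t^{-1}$ and $\sigma_n:=Du_n/|Du_n|$. A change of variables gives
\[
\norm{Dw_t}_p^p=\lambda+t\int_\Omega(\dv X-p\,\sigma_n\cdot DX\,\sigma_n)|Du_n|^p+O(t^2),
\]
where $|Du_n|^p$ stands for $|\nabla u_n|^p\,dx$ if $p>1$, and for the total variation measure if $p=1$.

The function $c\mapsto\norm{u_n-c}_q$ has $0$ as its \emph{only} minimum point. For $q>1$ this follows from strict convexity. For $q=1$ we have $p>1$, and a Sobolev function on a connected open set has a unique median: otherwise its truncation between two medians would be a Sobolev function with exactly two values. Consequently, constants $c_t$ with $\norm{w_t-c_t}_q=[w_t]_q$ tend to $0$ as $t\to0$, and
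\[
[w_t]_q^q=\int_\Omega|u_n-c_t|^q\det D\Phi_t\ge1+t\int_\Omega|u_n|^q\dv X+o(t).
\]
Since $\norm{Dw_t}_p^p\ge\lambda[w_t]_q^p$ for both signs of $t$,
\begin{equation}\label{inner}
\int_\Omega(\dv X-p\,\sigma_n\cdot DX\,\sigma_n)|Du_n|^p=\frac pq\lambda\int_\Omega|u_n|^q\dv X .
\end{equation}

\step{Step 2. Passage to the limit.} If $p>1$, the function $|\nabla u_n|^p-|\nabla u_n|$ is bounded below by $-\eps$ and its integral tends to $h-h=0$. Hence it tends to $0$ in $L^1(\Omega)$. By Lemma~\ref{lem:comp} and Reshetnyak's theorem, \eqref{inner} becomes
\[
\int_\Omega(\dv X-\sigma\cdot DX\,\sigma)\,d|Du|=h\int_\Omega|u|\dv X,\qquad\sigma:=\frac{Du}{|Du|}.
\]
We have $Du=\int_\R D\chi_{\{u>t\}}\,dt$ and $|Du|=\int_\R|D\chi_{\{u>t\}}|\,dt$. So, for a.e.\ $t$, the vector $\sigma$ is the inner normal of $\{u>t\}$ at almost every point of its reduced boundary. The last identity therefore reads
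\[
\sum_\pm\int_0^\infty\Big(P_X'(\{\pm u>t\})-hV'_X(\{\pm u>t\})\Big)\,dt=0 .
\]
By \eqref{cmc} and Lemma~\ref{lem:C}, the integrand vanishes for $t>t_\pm$. Since $H_{E^c}=-H_E$ and $V_X'(E^c)=-V_X'(E)$, what remains is
\[
\big(t_+(H_E-h)+t_-(H_E+h)\big)V'_X(E)=0 .
\]
Choose $X$ with $V_X'(E)\ne0$.
\end{proof}

\begin{lemma}\label{lem:cost}
Assume that $t_++t_->0$ and $|k|<1$. Then, for every $0<\zeta<(t_++t_-)m$,
\[
\log\frac\lambda h\ge\E_k-\eps\,\frac{S(\zeta)}\zeta+o(\eps+\eta).
\]
\end{lemma}
\begin{proof}
Choose $-t_-<t_1<t_2<t_+$ with $(t_2-t_1)m=\zeta$, and let $v_n:=\min\{\max\{u_n,t_1\},t_2\}$. Then $[v_n]_{q}\to\zeta$. Every nontrivial superlevel set of $v_n$ lies between $\{u_n>t_2\}$ and $\{u_n>t_1\}$, and both of these converge to $E$ by \eqref{Edef}. Combine Proposition~\ref{prop:lower} with Lemma~\ref{lem:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
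The convergence statements are contained in Lemma~\ref{lem:comp}. Every sequence of exponents has a subsequence to which this lemma applies, so it suffices to prove \eqref{exp1} and \eqref{exp2} along such subsequences.

\step{Step 1. The case $\kappa<1$.} By Lemma~\ref{lem:C}, all sets in $\C$ have volume $m$. Hence $u=t_+\chi_E-t_-\chi_{E^c}$ with $(t_++t_-)m=1$, and $|k|\le\kappa$. Letting $\zeta\to1$ in Lemma~\ref{lem:cost} and using Proposition~\ref{prop:upper}$(i)$,
\[
\E_k+o(\eps+\eta)\le\log\frac\lambda h\le\E_\kappa+o(\eps+\eta).
\]
In the difference
\[
\E_k-\E_\kappa=\eps\log\frac{1-k^2}{1-\kappa^2}+\eta\Big(S\Big(\frac{1+k}2\Big)-S\Big(\frac{1+\kappa}2\Big)\Big),
\]
both coefficients are positive if $|k|<\kappa$. As $\eps+\eta>0$, we conclude that $|k|=\kappa$ and that \eqref{exp1} holds. Proposition~\ref{prop:balance} gives $t_\pm=(1\pm k)/V$. This is \eqref{limit}, after replacing $E$ by $E^c$ if $k=-\kappa$.

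\step{Step 2. The case $\kappa=1$: level sets.} Suppose that $t_++t_->0$ and $|k|<1$. Lemma~\ref{lem:cost}, with any fixed $\zeta$, and Proposition~\ref{prop:upper}$(ii)$ give
\[
\frac\ell2+\eta\Big(\log\frac m{m_*}+S\Big(\frac{1+k}2\Big)\Big)\le O(\eps)+o(\ell+\eta).
\]
This is impossible, because $\eps=o(\ell)$ and the coefficient of $\eta$ is positive. Thus either $t_+=t_-=0$, or $|k|=1$. In the latter case, Proposition~\ref{prop:balance} shows that $t_-=0$ if $H_E=h$, and that $t_+=0$ if $H_{E^c}=h$.

In all cases, the sets $\{\pm u>t\}$ with $0<t<t_\pm$ have mean curvature $h$. For $t>t_\pm$ these sets are null or have volume less than $m$, and then they also have mean curvature $h$. The levels $t=0$ and $t=t_\pm$ follow by continuity; see Lemma~\ref{lem:C}$(ii)$.

If $|\{u=0\}|=0$, then $\{u>0\}$ and $\{u<0\}$ would be complementary sets in $\C$, both with mean curvature $h$. This contradicts Lemma~\ref{lem:C}$(i)$. If $m_*=m$, then $u=t_+\chi_E-t_-\chi_{E^c}$ with $t_+t_-=0$, which has the form stated in the theorem.

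\step{Step 3. The case $\kappa=1$: the eigenvalue.} The upper bound in \eqref{exp2} is Proposition~\ref{prop:upper}$(ii)$. For the lower bound, let $c_n$ be a median of $u_n$ and $w_n:=u_n-c_n$. Along a further subsequence $c_n\to c_\infty$, and $w:=u-c_\infty$ satisfies $\norm w_1=\lim[u_n]_1=[u]_1=1$. So $w$ is a minimizer of $\lambda_{1,1}$, and $m_*|w|\le1$ by Lemma~\ref{lem:C}. Since $\int_\Omega|w_n|^q\ge1$ and $w_n$ is uniformly bounded,
\begin{equation}\label{entropy}
[u_n]_1=\int_\Omega|w_n|\ge1-\eta\int_\Omega|w|\log|w|+o(\eta).
\end{equation}
By \eqref{cheeger}, $h[u_n]_1\le V^{1/p'}\lambda^{1/p}$, and therefore
\begin{equation}\label{low2}
\log\frac\lambda h\ge\eta\log m_*-\eta\int_\Omega|w|\log(m_*|w|)-C\eps+o(\eta).
\end{equation}
The integral is nonpositive, and \eqref{exp2} follows.

Finally, let $\ell=o(\eta)$ and $m_*<m$. Comparing \eqref{low2} with the upper bound, we see that the integral vanishes. Hence $m_*|w|$ is the characteristic function of a set of volume $m_*$. Each of $\{w>0\}$ and $\{w<0\}$ is null or belongs to $\C$, so $w=\pm\chi_E/m_*$ for some $E\in\C$ with $|E|=m_*$. The only median of this function is $0$. Thus $c_\infty=0$ and $u=w$.
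\end{proof}

\section{Explicit constants and limits}\label{sec:explicit}

We start with a standard observation in the plane. Let $\Omega$ be a Lipschitz Jordan domain, and let $F$ minimize $P$ among sets of the same volume. The components $\gamma_i$ of $\partial F\cap\Omega$ are smooth and have finite length. So each of them is a Jordan curve or a \emph{cross-cut}, that is, an arc whose ends (possibly equal) lie on $\partial\Omega$. Each $\gamma_i$ splits $\Omega$ into two parts. For a suitable choice $F_i$ of one of them, $D\chi_F=\sum_iD\chi_{F_i}$. Hence
\begin{equation}\label{decomp}
P(F)=\sum_iP(F_i)\qquad\text{and}\qquad\chi_F=\sum_i\chi_{F_i}\quad\text{modulo constants},
\end{equation}
where the second series converges in the seminorm $[\,\cdot\,]_1$ by \eqref{cheeger}. In particular, $[\chi_F]_1\le\sum_i[\chi_{F_i}]_1$. Recall that $[\chi_G]_1=\min\{|G|,|G^c|\}$.

\subsection{Convex domains}

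We use two known results. In a bounded convex domain, $I^{N/(N-1)}$ is concave \cite[Section 6]{Mil}, see also \cite{RV}. In a planar wedge of angle $\vartheta<\pi$, every set $G$ of finite area has relative perimeter at least $\sqrt{2\vartheta|G|}$, with equality only for sectors centered at the vertex \cite{LP,FI}. The shortest curve bisecting a triangle is classical (see \cite{Pol,C89}), but we include a proof.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\step{Step 1. General convex domains.} By concavity, $I(s)\ge I(m)(s/m)^{1-1/N}$ for $0<s\le m$. Hence $I(m)=hm$, and every $E\in\C$ has volume $m$. For small $s<0$, \eqref{Es} gives
\[
hm+H_EBs+O(s^2)\ge hm\Big(1+\frac{Bs}m+O(s^2)\Big)^{1-\frac1N},
\]
so that $H_E\le(1-\frac1N)h$. The assertions on $u_n$ now follow from Theorem~\ref{thm:main}. In balls and cubes, the Neumann--Cheeger sets are cut off by hyperplanes (see \cite[Section 5.1]{MSS} and the references there), and thus $\kappa=0$.

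\step{Step 2. Triangles.} Let $F\in\C$ and let $\gamma_i$ be as above. The ends of $\gamma_i$, if any, lie in the union of two closed sides. So one of the two parts $G$ determined by $\gamma_i$ has zero trace on the third side. The inequality in the wedge formed by the first two sides gives
\[
P(G)\ge\sqrt{2\vartheta|G|}\ge\sqrt{2\vartheta/m}\,[\chi_G]_1 ,
\]
with equality only if $G$ is a sector of area $m$ centered at a vertex with angle $\vartheta$. By \eqref{decomp}, $h\ge\sqrt{2\vartheta/m}$.

Such a sector has radius $r=\sqrt{V/\vartheta}$. We check that $r$ is less than the distance $d$ from the vertex to the opposite side. Let $\vartheta_1\le\vartheta_2$ be the other two angles. If $\vartheta_2\ge\frac\pi2$, the two sides at the vertex have lengths $d$ and less than $2d$, so $V<d^2\vartheta$. Otherwise $\vartheta_2-\vartheta_1<\vartheta\le\frac\pi3$, and
\[
V=\frac{d^2\sin\vartheta}{\cos(\vartheta_2-\vartheta_1)+\cos\vartheta}<d^2\vartheta .
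\]
Thus the sector lies in $\Omega$, and $h=\sqrt{2\vartheta/m}=2/r$. All the inequalities above are then equalities for $F$. As $P(F)\le hm$, there is only one $\gamma_i$. So $\C$ consists of these sectors and their complements. Their curvatures are $\pm1/r$, whence $\kappa=\frac12$.
\end{proof}

\subsection{Two nonconvex domains}

Let $a:=\frac1{10}$, $\Lambda(y):=\int_0^y\sqrt{1-t^2}\,dt$, $x_1:=\Lambda(a)/a$, and $L:=x_1+\frac12$. For $j\in\{1,2\}$ define a continuous function $f=f_j$ on $[0,2L]$ by
\[
f=a\quad\text{on }[0,x_1],\qquad f'=\frac{jf}{\sqrt{1-f^2}}\quad\text{on }[x_1,L],\qquad f(2L-x)=f(x).
\]
Then $a\le f\le ae^{2/\sqrt3}<\frac12$. For $j=1$ the rising part of the graph is a tractrix, an orthogonal trajectory of the unit circles centered on the $x$-axis. Let
\[
\Omega=\Omega_j:=\{(x,y):\ 0<x<2L,\ 0<y<f(x)\}.
\]
We call $\{(x,0):0<x<2L\}$ the \emph{bottom} and $\{(x,f(x)):0<x<2L\}$ the \emph{top}. We also set
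\[
z:=(\sqrt{1-y^2},\,y),\qquad\xi:=x-\sqrt{1-y^2},\qquad\Psi(x):=\int_0^xf-\Lambda(f(x)).
\]
Note that $|z|=1$, $\dv z=1$, and $\nabla\xi=z/\sqrt{1-y^2}$. Moreover, $\Psi(x)=a(x-x_1)$ on $[0,x_1]$ and $\Psi(x)=(1-j)\int_{x_1}^xf$ on $[x_1,L]$. In particular, $\Psi\le0$ on $[0,L]$.

Finally, let $c_1:=x_1-\sqrt{1-a^2}$ and $c_2:=L-1$, so that $c_1<c_2$. Put $G_t:=\Omega\cap\{\xi<t\}$ and $D(G):=P(G)-[\chi_G]_1$.

\begin{lemma}\label{lem:ex}
In both domains, $h=\kappa=1$. In $\Omega_1$, $G_t\in\C$ for all $t\in[c_1,c_2]$. In $\Omega_2$, there is a finite set $Z\subset\R$ such that $I(s)-s\ge c\dist(s,Z)^2$ for $0<s\le m$.
\end{lemma}
\begin{proof}
\step{Step 1. Single curves.} Let $\gamma$ be a smooth Jordan curve or cross-cut of finite length. We say that $\gamma$ is \emph{transversal} if it joins the bottom to the top.

If $\gamma$ is not transversal, one of the two parts $G$ that it determines has zero trace on the top or on the bottom. Apply the divergence theorem in $G$ to the field $(0,2y)$ in the first case, and to $(0,2(y-f(x)))$ in the second. These fields have length at most $1$ and divergence $2$, and their flux through $\partial\Omega\cap\partial G$ vanishes. Hence $P(G)\ge2|G|$, and so
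\begin{equation}\label{typeB}
D(G)\ge[\chi_G]_1 .
\end{equation}

If $\gamma$ is transversal, we may assume by symmetry that its upper end is $(\bar x,f(\bar x))$ with $\bar x\le L$. Let $G$ be the part on its left. The flux of $z$ through the bottom is zero. Its flux through the left side and the top, up to the abscissa $\bar x$, is $\Psi(\bar x)$. Therefore
\begin{equation}\label{typeA}
D(G)\ge P(G)-|G|=\int_\gamma(1-z\cdot\nu_G)\,d\Hm^1-\Psi(\bar x)\ge0 .
\end{equation}

\step{Step 2. Neumann--Cheeger sets.} By \eqref{decomp} and Step 1, $h\ge1$. For $t\in[c_1,c_2]$ we have $G_t\subset\{x<L\}$, so $|G_t|<m$. The relative boundary of $G_t$ is a transversal arc with normal $z$, whose upper end has abscissa $\bar x\in[x_1,L]$, with $\bar x=x_1$ if $t=c_1$. By \eqref{typeA}, $P(G_t)=|G_t|$ for $t=c_1$ in both domains, and for all $t\in[c_1,c_2]$ in $\Omega_1$. Hence $h=1$ and $m_*<m$, and so $\kappa=1$.

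\step{Step 3. Quadratic growth in $\Omega_2$.} Here $-\Psi(x)\ge a|x-x_1|$ on $[0,L]$. Let $\gamma$ and $G$ be as in \eqref{typeA}, with $P(G)\le\frac12$, and let $\tau$ be the unit tangent to $\gamma$. Then $|\bar x-x_1|\le D(G)/a$, and
\[
|\nabla\xi\cdot\tau|^2\le2|z\cdot\tau|^2\le4(1-z\cdot\nu_G).
\]
By \eqref{typeA} and the Cauchy--Schwarz inequality, $|\xi-c_1|\le r:=C\sqrt{D(G)}$ on $\gamma$. If $r$ is small, the connected sets $\Omega\cap\{\xi<c_1-r\}$ and $\Omega\cap\{\xi>c_1+r\}$ do not meet $\gamma$, and they lie in $G$ and in $G^c$, respectively. Hence
\begin{equation}\label{close}
|G\triangle G_{c_1}|\le C\sqrt{D(G)},
\end{equation}
an inequality which is trivial if $r$ is not small.

Now let $F$ attain $I(s)$, with $0<s\le m$. Vertical cuts show that $I(s)\le\frac12$. A transversal curve has length at least $a$, so at most five of the curves in \eqref{decomp} are transversal. Moreover, $\sum_iD(F_i)\le I(s)-s$. Let $G'$ be the mirror image of $G_{c_1}$ in the line $x=L$. By \eqref{typeB} and \eqref{close}, there are integers $i_1,i_2\in[-5,5]$ such that
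\[
[\chi_F-i_1\chi_{G_{c_1}}-i_2\chi_{G'}]_1\le C\sqrt{I(s)-s}.
\]
Since $[\chi_F]_1=s$, we can take for $Z$ the set of the numbers $[i_1\chi_{G_{c_1}}+i_2\chi_{G'}]_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $q=p>1$.

$(i)$ The function $v:=\min\{(c_2-\xi)^+,c_2-c_1\}$ is Lipschitz in $\Omega_1$, and its nontrivial superlevel sets are the sets $G_t\in\C$. Hence $\int|\nabla v|=[v]_1$. Since $\nabla v$ is bounded and $[v]_p\ge V^{-1/p'}[v]_1$, we get $\lambda\le R_{p,p}(v)\le1+C\eps$. Together with \eqref{low2}, this gives $\lambda=1+O(\eps)$.

Let $u_n\to u$ be minimizers with $p_n=q_n\to1$. By \eqref{cheeger} and \eqref{entropy}, $\int|\nabla u_n|\ge1-C\eps$. Then \eqref{elem} yields
\[
\int_{\Omega_1}|\nabla u_n|\log|\nabla u_n|\le\frac1\eps\Big(\lambda-\int_{\Omega_1}|\nabla u_n|\Big)\le C .
\]
So the gradients are equi-integrable, and $u\in W^{1,1}(\Omega_1)$ by the Dunford--Pettis theorem. Being a nonconstant Sobolev function on a connected set, $u$ is not a step function.

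\medskip
$(ii)$ Apply Lemma~\ref{lem:holder} to a minimizer, with $W(s):=\psi_1(s)^{1/p}/I(s)$; this is a Borel function because $I$ is lower semicontinuous. For $0<s\le m$ we have $s\le CI(s)^2$ and, by Lemma~\ref{lem:ex}, $s/I(s)\le e^{-c\dist(s,Z)^2}$. Therefore
\[
\lambda^{-1/\eps}\le\int_0^VW^{p'}=2\int_0^m\Big(\frac s{I(s)}\Big)^{p'}\frac{ds}s\le C\int_0^me^{-c(p'-2)\dist(s,Z)^2}\,ds\le C\sqrt\eps .
\]
This means that $\log\lambda\ge\frac12\ell-C\eps$. The matching upper bound is in \eqref{exp2}.
\end{proof}

\end{document}
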